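\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\uu}{\mathcal U}
\newcommand{\cc}{\mathcal C}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\begin{document}

\title[The Baker--Zou bound without transversality]{The Baker--Zou bound for multiple $q$-expansions:\\ a short proof without transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uu_q^j$ be the set of numbers with exactly $j$ expansions in base $q$ over the digits $0,\dots,M$, and let $\uu_q=\uu_q^1$. Baker and Zou proved that $\dim_H\uu_q^j\le\max\{0,2\dim_H\uu_q-1\}$ for almost every $q$ and every finite $j\ge2$. Their proof rests on explicit transversality estimates. We give a short, self-contained proof that replaces these estimates by one fact: a zero of a nonzero analytic function is a simple zero of the function or of one of its derivatives. The same proof covers $j=\aleph_0$ and bounds the packing dimension.
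\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $M\ge1$ and let $\Omega=\{0,\dots,M\}^{\mathbb N}$, with the product topology. For $q>1$, a sequence $c\in\Omega$ is a \emph{$q$-expansion} of the number
\[
\pi_q(c)=\sum_{i\ge1}c_iq^{-i}.
\]
Let $\uu_q^j$ be the set of numbers with exactly $j$ $q$-expansions, and put
\[
\uu_q=\uu_q^1,\qquad D(q)=\dim_H\uu_q,\qquad
\cc_q=\uu_q^{\aleph_0}\cup\bigcup_{2\le j<\infty}\uu_q^j .
\]

\subsection*{Previous results}
A branching argument of Sidorov \cite{Si} and Baker \cite{Ba} gives $\dim_H\uu_q^j\le D(q)$ for $2\le j\le\aleph_0$. The main theorem of Baker and Zou \cite{BZ} states that for Lebesgue almost every $q\in(q_{KL},M+1)$,
\begin{equation}\label{BZ}
\dim_H\uu_q^j\le\max\{0,2D(q)-1\}\quad\text{for all }j\in\{2,3,\dots\}.
\end{equation}
Here $q_{KL}\in(1,M+1)$ is the Komornik--Loreti constant. They also proved that these sets $\uu_q^j$ are empty for almost every such $q$ with $D(q)<1/2$. Earlier, for $M=1$, Komornik and Kong \cite{KK} had shown that the set of bases with $\uu_q^2\ne\emptyset$ has local Hausdorff dimension at most $2D(q)$ at each of its points $q$. Recently Simon and Xiao \cite{SX} proved a bound of the same shape as \eqref{BZ} for overlaps in families of self-similar sets, assuming transversality.

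The only proof of \eqref{BZ} that I know of is the original one. In the 2021 version of \cite{BZ} it reduces to $j=2$, shows that the root $q$ of $\pi_q(a)=\pi_q(b)+1$ is a Lipschitz function of the unique expansions $a,b$, and applies Marstrand's slicing theorem. The Lipschitz property is the hard part. It uses Peres--Solomyak transversality \cite{PS}, with a test function for each $M$, and a separate derivative estimate, proved by cases with the help of the Thue--Morse sequence and computer checks. The proof also cites the continuity of $D$, the equality of the box and Hausdorff dimensions of $\uu_q$, and the local constancy of the set of unique expansions outside a null set of bases.

\subsection*{What is new}
The contribution of this note is a proof that needs none of these estimates or cited theorems. It treats all $M$ and $j$ at once, and it gives a stronger statement.

\begin{theorem}
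For Lebesgue almost every $q\in(1,M+1)$ we have
\[
\dim_H\cc_q\le\dim_P\cc_q\le\max\{0,\,2D(q)-1\},
\]
and $\cc_q=\emptyset$ if $D(q)<1/2$.
\end{theorem}

This contains both theorems of Baker and Zou. To my knowledge, the case $j=\aleph_0$ and the bound on the packing dimension $\dim_P$ are new. About $\dim_P$ we use only that $\dim_HE\le\dim_PE\le s$ whenever $E$ is covered by countably many sets of upper box dimension at most $s$ \cite[Chapter~3]{Fa}.

The idea is as follows. If $a\ne b$ are $q$-expansions of the same number, then $q$ is a zero of the analytic function
\[
f_{ab}(t)=\pi_t(a)-\pi_t(b),\qquad t>1 .
\]
Transversality serves to show that such zeros are simple, with uniform bounds. We do not need simplicity, because a zero of order $k+1$ is a simple zero of $f_{ab}^{(k)}$, and the first $n$ digits determine $f_{ab}^{(k)}$ almost as accurately as they determine $f_{ab}$. We do not need uniformity either, because dimension is countably stable.

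The ingredients are classical. Sorting zeros by their order is the usual way to show that the zero set of a nonzero real analytic function is null (see \cite{Mi}), and higher derivatives appear in the study of overlaps in, for example, \cite{Ho}. Step~1 below is a topological form of the branching argument of \cite{Si,Ba}. The averaging in Step~3 is the one behind Marstrand's slicing theorem.

\section{Proof of the Theorem}

Write $\sigma$ for the shift on $\Omega$, and $c|n=c_1\cdots c_n$. Let $U_q=\pi_q^{-1}(\uu_q)$ be the set of unique expansions, and put
\[
N_n(q)=\#\{c|n:c\in U_q\},\qquad h(q)=\limsup_{n\to\infty}\tfrac1n\log N_n(q).
\]
We need two known facts about unique expansions. The second is a weak form of the formula $D(q)=h(q)/\log q$ of \cite{KKL}. Both are proved from scratch in Section~\ref{s:lemma}.

\begin{lemma}
If $1<p<q<M+1$, then \textup{(a)} $U_p\subset U_q$, and \textup{(b)} $h(p)\le D(q)\log q$.
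\end{lemma}

\subsection*{Step 1: two expansions with unique tails}
Let $q\in(1,M+1)$ and $x\in\cc_q$. The set $F=\pi_q^{-1}(x)$ is compact, at most countable, and has at least two points. By Baire's theorem it has an isolated point $a$. For the same reason the compact set $F\setminus\{a\}$ has an isolated point $b$, which is then isolated in $F$.

For all large $m$, therefore, $a$ is the only expansion of $x$ that begins with $a|m$. This says that $\sigma^ma\in U_q$. Likewise $\sigma^mb\in U_q$ for all large $m$.

\subsection*{Step 2: countably many types}
A \emph{type} is a triple $\tau=(J,k,m)$, where $J=[r,R]\subset(1,M+1)$ has rational endpoints $r<R$, and $k\ge0$ and $m\ge1$ are integers. For $q\in J$, let $Z_\tau(q)$ be the set of pairs $(a,b)\in\Omega^2$ such that
\[
\sigma^ma,\ \sigma^mb\in U_R,\qquad f_{ab}^{(k)}(q)=0,\qquad
\bigl|f_{ab}^{(k+1)}\bigr|\ge1/m\ \text{ on }J.
\]
Let $E_\tau(q)=\{\pi_q(a):(a,b)\in Z_\tau(q)\}$. We claim that for every $q\in(1,M+1)$ and every $\delta>0$,
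\begin{equation}\label{cover}
\cc_q\subset\bigcup_{\tau:\ q\in J,\ |J|<\delta}E_\tau(q).
\end{equation}

Indeed, given $x\in\cc_q$, take $a\neq b$ from Step~1. The function $f_{ab}(t)$ is a nonzero power series in $1/t$ with bounded coefficients, so its zero at $q$ has a finite order $k+1\ge1$. Thus $f_{ab}^{(k)}(q)=0\ne f_{ab}^{(k+1)}(q)$. Choose $J\ni q$ with $|J|<\delta$ on which $f_{ab}^{(k+1)}$ does not vanish, and then choose $m$ large. Since $U_q\subset U_R$, we get $(a,b)\in Z_\tau(q)$, and so $x\in E_\tau(q)$.

\subsection*{Step 3: counting prefixes}
Fix a type $\tau$. Constants implied by $O(\cdot)$ depend only on $\tau$ and $M$. For $q\in J$ and $n\ge1$ let
\[
P_{\tau,n}(q)=\{(a|n,\,b|n):(a,b)\in Z_\tau(q)\}.
\]
We claim that if $s\in\mathbb R$ satisfies $2h(R)<(1+s)\log r$, then
\begin{equation}\label{count}
r^{-sn}\,\#P_{\tau,n}(q)\to0\quad\text{as }n\to\infty,\quad\text{for almost every }q\in J.
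\end{equation}

Let $p,q\in J$, and suppose that $(a,b)\in Z_\tau(p)$ and $(a',b')\in Z_\tau(q)$ satisfy $a|n=a'|n$ and $b|n=b'|n$. Since $f_{ab}^{(k)}(p)=0=f_{a'b'}^{(k)}(q)$, the mean value theorem and termwise differentiation give
\begin{align*}
\frac{|p-q|}{m}\le\bigl|f_{ab}^{(k)}(q)-f_{ab}^{(k)}(p)\bigr|
&=\bigl|f_{ab}^{(k)}(q)-f_{a'b'}^{(k)}(q)\bigr|\\
&\le2M\sum_{i>n}(i+k)^kr^{-i}=O(n^kr^{-n}).
\end{align*}
So a given pair of words can belong to $P_{\tau,n}(q)$ only for $q$ in one interval of length $O(n^kr^{-n})$.

As $q$ ranges over $J$, at most $(M+1)^{2m}N_n(R)^2$ pairs of words occur, because $a|n$ is determined by $a|m$ and $(\sigma^ma)|n$, and similarly for $b$. Let $G_n$ be the sum of the indicator functions of the corresponding intervals. Then $\#P_{\tau,n}(q)\le G_n(q)$, and
\[
\int\sum_{n\ge1}r^{-sn}G_n(q)\,dq
=O\Bigl(\sum_{n\ge1}n^kN_n(R)^2\,r^{-(1+s)n}\Bigr)<\infty
\]
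by the assumption on $s$. The series under the integral thus converges almost everywhere, which proves \eqref{count}.

\subsection*{Step 4: conclusion}
Discard from $(1,M+1)$ the exceptional null sets in \eqref{count}, for all types $\tau$ and all admissible rational $s$. Discard also the discontinuities of $h$. There are at most countably many, since $h$ is monotone by part~(a) of the Lemma. Let $q$ be any remaining base. Letting $p\uparrow q$ in part~(b) gives $h(q)\le D(q)\log q$.

Take a rational $s>2D(q)-1$, so that $2h(q)<(1+s)\log q$. By continuity at $q$, there is $\delta>0$ such that $2h(R)<(1+s)\log r$ for every type $\tau$ in the union \eqref{cover}. For each such $\tau$, by \eqref{count}, the set $E_\tau(q)$ is covered by $\#P_{\tau,n}(q)=o(r^{sn})$ intervals of length $Mq^{-n}/(q-1)$.

If $D(q)<1/2$, we may take $s<0$. Then the number of intervals is eventually zero, so each $E_\tau(q)$ is empty, and $\cc_q=\emptyset$ by \eqref{cover}.

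If $D(q)\ge1/2$, then $s>0$ and $r^{sn}\le q^{sn}$, so each $E_\tau(q)$ has upper box dimension at most $s$. Hence $\dim_H\cc_q\le\dim_P\cc_q\le s$ by \eqref{cover}. Letting $s\downarrow2D(q)-1$ completes the proof. \qed

\section{Proof of the Lemma}\label{s:lemma}

This section is standard and is included to make the note self-contained. Criterion \eqref{crit} is classical (compare \cite{EJK}), and the covering argument for (b) is Furstenberg's \cite[Proposition~III.1]{Fu}.

Let $L=M/(q-1)$, so that $L>1$. The intervals $[i/q,(i+L)/q]$, $0\le i\le M$, cover $[0,L]$, so by iteration every point of $[0,L]$ has a $q$-expansion. Write $\bar c=(M-c_i)_{i\ge1}$, so that $\pi_q(\bar c)=L-\pi_q(c)$. Then $c\in U_q$ if and only if, for all $n\ge1$,
\begin{equation}\label{crit}
\pi_q(\sigma^nc)<1\ \text{ if }c_n<M,\qquad\text{and}\qquad
\pi_q(\sigma^n\bar c)<1\ \text{ if }c_n>0.
\end{equation}
Indeed, if $c_n<M$ and $\pi_q(\sigma^nc)\ge1$, we get a second expansion by raising $c_n$ by one and continuing with an expansion of $\pi_q(\sigma^nc)-1$. Conversely, suppose a second expansion $d$ first differs from $c$ at position $n$, with $d_n>c_n$. Then $c_n<M$ and $\pi_q(\sigma^nc)=d_n-c_n+\pi_q(\sigma^nd)\ge1$. Replacing $c$ by $\bar c$ handles the second condition and the case $d_n<c_n$.

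\medskip\noindent
(a) Let $X$ be the closure of $U_p$. Each $c\in X$ satisfies \eqref{crit} in base $p$, with $\le$ in place of $<$. Since $\pi_q\le(p/q)\pi_p$, it satisfies \eqref{crit} in base $q$. Thus $U_p\subset X\subset U_q$. Criterion \eqref{crit} also gives $\sigma U_p\subset U_p$, and hence $\sigma X\subset X$.

\medskip\noindent
(b) Give $\Omega$ the metric in which two sequences that first differ at position $n$ are at distance $q^{-n}$. If $c,d\in U_q$ first differ at position $n$, with $d_n>c_n$, then \eqref{crit} gives
\[
q^n\bigl(\pi_q(d)-\pi_q(c)\bigr)\ge1+\pi_q(\sigma^nd)-\pi_q(\sigma^nc)>1+(L-1)-1=L-1>0.
\]
So $\pi_q^{-1}\colon\uu_q\to U_q$ is Lipschitz, and $\dim_HX\le D(q)$.

Let $s>D(q)$. Then $X$ has zero $s$-dimensional Hausdorff measure. Balls in $\Omega$ are cylinders, which are open, and $X$ is compact. Hence there is a finite set $W$ of nonempty words such that every $c\in X$ begins with a word of $W$ and
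\[
\theta:=\sum_{w\in W}q^{-s|w|}<1 .
\]
Let $\ell$ be the greatest length of a word in $W$. Since $\sigma X\subset X$, every $c\in X$ is an infinite concatenation of words of $W$. So each word $c|n$ with $c\in U_p$ extends to a finite concatenation of length at most $n+\ell$, and distinct words of length $n$ have distinct extensions. Summing $q^{-s|v|}$ over all finite concatenations $v$, we get
\[
N_n(p)\,q^{-s(n+\ell)}\le\sum_{i\ge1}\theta^i=\frac{\theta}{1-\theta}\qquad\text{for all }n\ge1.
\]
Therefore $h(p)\le s\log q$. Letting $s\downarrow D(q)$ proves (b). \qed

\end{document}
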